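\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\L{\mathbf{l}}
\def\R{\mathbf{r}}
\def\B{\mathbf{b}}
\def\T{\mathcal{T}}
\def\eps{\varepsilon}

\begin{document}

\title[Clustering rates in cyclic particle systems on $\Z$]{Clustering rates in the three and four color\\ cyclic particle systems in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\kappa$-color cyclic particle system of Bramson and Griffeath on $\Z$. Foxall and Lyu proved that it clusters for $\kappa\in\{3,4\}$, and asked how fast. Frachebourg, Krapivsky and Ben-Naim predicted in 1996 that the probability that two adjacent sites disagree at time $t$ decays like $t^{-3/4}$ for $\kappa=3$ and like $t^{-1/3}$ for $\kappa=4$. We prove both predictions as upper bounds, up to a factor $t^{o(1)}$.
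\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $\kappa\ge 3$, and give the sites of $\Z$ independent colors $X_0(x)$, uniform on $\Z_\kappa=\Z/\kappa\Z$. Attach to each ordered pair $(x,y)$ of adjacent sites an independent rate one Poisson clock $U(x,y)$. When this clock rings, $y$ takes the color of $x$ if that color exceeds its own by $1$ modulo $\kappa$, and otherwise nothing happens. The resulting process $(X_t)_{t\ge0}$ is the \textit{$\kappa$-color cyclic particle system} (CPS) on $\Z$. It is said to \textit{cluster} if $\P(X_t(x)\ne X_t(y))\to0$ as $t\to\infty$ for all $x,y$.

Bramson and Griffeath \cite{BG89} introduced the model. They proved that each site reaches a final color when $\kappa\ge5$ and never does when $\kappa\le4$, and they conjectured clustering for $\kappa\in\{3,4\}$. Foxall and Lyu \cite{FL} proved the conjecture by an ergodic argument that gives no rate, and asked whether the rate is a power of $t$. Scaling arguments and simulations of Frachebourg, Krapivsky and Ben-Naim \cite{FKB1,FKB2} predict that it is, with exponents
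\[
\alpha_3=3/4,\qquad \alpha_4=1/3 .
\]
To our knowledge, no rate has been proved in either case. We show that both systems cluster at least as fast as these exponents predict.

\begin{theorem}\label{thm:main}
Let $\kappa\in\{3,4\}$ and $\eps>0$. For all large $t$ and all $x\in\Z$,
\[
\frac1{5t}\ \le\ \P\big(X_t(x)\ne X_t(x+1)\big)\ \le\ t^{-\alpha_\kappa+\eps}.
\]
Moreover, for every $D>0$, with probability $1-O(t^{-D})$ at most $t^{1-\alpha_\kappa+\eps}$ pairs of adjacent sites in $[-t,t]$ disagree at time $t$.
\end{theorem}

In particular, for every $\eps>0$, a given interval of length $t^{\alpha_\kappa-\eps}$ is monochromatic at time $t$ with probability tending to $1$. The content of the theorem is the upper bound. The lower bound is elementary, and we do not prove a matching one. The proof applies to any finitely dependent initial coloring whose law is invariant under translations, reflection and color shift.

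Section \ref{sec:related} discusses earlier work and what remains open. Section \ref{sec:particles} describes the edge particles and collects some basic estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Related works and further questions}\label{sec:related}

\subsection{Diffusive and ballistic annihilation}
The boundaries between monochromatic regions of the CPS behave as particles that drift to the right or to the left, and fluctuate diffusively about their drift. Each of these effects has been studied alone. Coalescing or annihilating random walks on $\Z$ have density of order $t^{-1/2}$ \cite{BG80}. The same order holds for two-speed ballistic annihilation \cite{EF}, for the $3$-color cyclic cellular automaton, which is the synchronous version of the CPS \cite{Fisch}, and for the $3$-color firefly automaton \cite{LS}. Thus Theorem \ref{thm:main} shows that the $3$-color CPS clusters polynomially faster than its synchronous version.

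Ben-Naim, Redner and Krapivsky \cite{BRK} argued heuristically that the two effects together give $t^{-3/4}$. In the ballistic models, survival of a particle is a persistence event for a running sum of the initial data. The CPS has no such description, because two particles with the same drift can collide and create a new particle. In its place we adapt a classical device for random walks: by reflection, the square of a persistence probability is the probability of an event that can occur at only one place in a long interval (see, e.g., \cite{DDG}). This controls the particles that are born early. Most of our work for $\kappa=3$ goes into showing that few particles born later are long-lived.

\subsection{Four colors}
For $\kappa=4$ there are also immobile boundaries, called blockades. In the picture of \cite{FKB1,FKB2}, blockades have density $t^{-1/3}$, and are slowly consumed by much rarer moving particles that bounce between them. Our proof follows this picture. It rests on a signed count of the particles that is conserved by the bouncing.

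We use the edge particles and virtual particles of \cite{FL}, but none of the results of \cite{BG89,FL}. In particular we do not use Lemma 4.1 of the arXiv version of \cite{FL}, which asserts that moving particles are at least as dense as blockades. The argument given for it needs each moving particle to remove at most one blockade, whereas a reflected particle may remove many. By Lemma \ref{lem:directed} below, that assertion is also incompatible with the predicted rate $t^{-1/3}$.

\subsection{Further questions: Lower bounds}
Foxall and Lyu \cite[Question 1]{FL} ask whether the disagreement probability is asymptotic to $Ct^{-\alpha}$. Theorem \ref{thm:main} shows that the decay is polynomial, and that any such exponent lies in $[\alpha_\kappa,1]$. The following remains open.

\begin{question}
Is $\P(X_t(0)\ne X_t(1))\ge t^{-\alpha_\kappa-o(1)}$ for $\kappa\in\{3,4\}$?
\end{question}

\section{Embedded particle system}\label{sec:particles}

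We label edges by their midpoints $e\in\Z+1/2$, and write $U^{+}(e)=U(e-1/2,e+1/2)$ and $U^{-}(e)=U(e+1/2,e-1/2)$. The edge $e$ carries an $\R$ particle or an $\L$ particle if $X(e+1/2)-X(e-1/2)$ equals $-1$ or $1$, respectively. These are the \textit{directed particles}. For $\kappa=4$, it carries a \textit{blockade} $\B$ if the difference is $2$. An $\R$ on $e$ jumps to $e+1$ when $U^+(e)$ rings, an $\L$ on $e$ jumps to $e-1$ when $U^-(e)$ rings, and blockades do not move. A jump onto an occupied edge is a \textit{collision}. Its outcome is found by adding the two differences modulo $\kappa$. Living particles never change their order.

\subsection{Collisions for $\kappa=3$}
There are two kinds of collision:
\begin{itemize}
\item[(i)] (Annihilation) $\R+\L\to\emptyset$;
\item[(ii)] (Flip) $\R+\R\to\L$ and $\L+\L\to\R$.
\end{itemize}
We regard both colliding particles as dying. In a flip they are the \textit{parents} of a newly born \textit{child}. The parent that jumps is the \textit{rear} parent, and the other is the \textit{front} parent. A family of particles is \textit{unrelated} if no member is an ancestor of another. A particle has at most one child, so distinct members of an unrelated family have no common ancestor.

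\subsection{Collisions for $\kappa=4$}\label{sec:four}
There are three kinds of collision:
\begin{itemize}
\item[(i)] (Annihilation) $\R+\L\to\emptyset$;
\item[(ii)] (Blockade creation) $\R+\R\to\B$ and $\L+\L\to\B$;
\item[(iii)] (Reflection) $\R+\B\to\L$ and $\L+\B\to\R$.
\end{itemize}
In (i) and (ii) both directed particles die. In (iii) the blockade dies, and the directed particle keeps its identity. Thus no directed particle is born after time $0$.

Give an edge \textit{weight} $0$ if it is vacant, $(-1)^c$ if its two colors are $\{c,c-1\}$, and $2(-1)^c$ if they are $\{c,c+2\}$. Let $H_s(J)$ be the total weight at time $s$ of the edges in an interval $J$. Suppose the colors of three consecutive sites, read in either direction, change from $(c+1,c,c')$ to $(c+1,c+1,c')$. The total weight of the two edges is $-(-1)^c$ both before and after if $c'=c$, and it is $(-1)^c$ both before and after if $c'=c+2$. If $c'=c\pm1$, it changes by $2$ or $-2$. So weight is conserved except in collisions (i) and (ii), which we call \textit{sources}. A source is located at the site that changes color, and its \textit{value} is the change in weight. Adding $1$ to all colors reverses the sign of every weight and every value.

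\subsection{Virtual particles and basic estimates}
From now on $t$ is a large parameter, and we omit integer parts where they do not matter. A quantity is \textit{negligible} if it is $O(t^{-D})$ for every $D$, uniformly in the positions, times and scales involved. An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $A\prec B$ if, for each $\eps>0$, w.o.p.\ $A\le t^\eps B$. Polynomially many such statements hold simultaneously. A statement proved with a parameter $s\in[t^c,t]$ in place of $t$, where $c>0$ is fixed, also holds w.o.p.\ in terms of $t$.

An \textit{$\R$-path} is the trajectory of a virtual particle that starts at any edge and time, jumps to the right at the rings of $U^+$, and never collides. We define \textit{$\L$-paths} in the same way from $U^-$. Paths of the same type are independent until they meet, and then they coalesce. A particle and all its descendants stay weakly between the $\L$-path and the $\R$-path started from its position. We only consider times up to $20t$ and paths started in $[-t^2,t^2]$.

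For integers $x<y$, let $\Delta[x,y]=\{(z,s):s\ge0,\ x+s\le z\le y-s\}$. The \textit{local process} of this triangle is the CPS on $[x,y]$ that starts from $X_0$ and uses only the rings in the triangle. Triangles with disjoint bases have independent local processes.

\begin{prop}\label{prop:basic}
Fix $\eps>0$. The following statements and their mirror images hold.
\begin{itemize}
\item[(a)] W.o.p., every $\R$-path $\gamma$ satisfies $|\gamma(s')-\gamma(s)-(s'-s)|\le t^\eps\sqrt{1+s'-s}$ for all $s\le s'$.
\item[(b)] Start $\R$-paths from all edges at a given time, and let $\Xi$ be the set of their positions $a\ge1$ time units later. For distinct edges $e_1,\dots,e_k$,
\[
\P(e_1,\dots,e_k\in\Xi)\le (C/\sqrt a)^k .
\]
Consequently $|\Xi\cap I|\prec 1+|I|/\sqrt a$ for every interval $I$.
\item[(c)] If $b\ge t^\eps\sqrt{1+\tau}$, then w.o.p.\ $X$ agrees with the local process of $\Delta[x,y]$ on $\Delta[x+b,y-b]$ up to time $\tau$.
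\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from Poisson tail bounds and a union bound. For (c), run two walks backward in time from $(z,s)$. The first jumps from $v$ to $v-1$ at the rings of $U(v-1,v)$, and the second jumps from $v$ to $v+1$ at the rings of $U(v+1,v)$. The initial colors and rings between them determine $X_s(z)$, and these walks obey the same bounds as in (a).

Part (b) is a standard negative correlation inequality (compare \cite{Arratia,BK}), and we include a proof. We have $e_i\in\Xi$ exactly when the backward walks of the first kind from $e_i-1/2$ and $e_i+1/2$ do not meet within time $a$. Let $d_i(r)$ be their distance after time $r$. Let $h(r,d)$ be the probability that two such walks at distance $d$ do not meet within time $r$; it is increasing in $d$. The product $\prod_i h(a-r,d_i(r))$ has zero drift while the walks occupy distinct sites. If walks from two neighboring pairs coincide, their common jump moves the two factors in opposite directions, so the extra term in the drift is nonpositive. Hence the product is a supermartingale, and the probability is at most $h(a,1)^k\le(C/\sqrt a)^k$. The last claim follows from Markov's inequality for factorial moments.
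\end{proof}

We use (a) without further mention: geometric statements below are made on the event in (a), with a sufficiently small exponent. Note that (b) bounds the number of directed particles in $I$ that have had no collision in the last $a$ time units.

Let $\T_s$ be the set of edges that lie strictly between the $\R$-path from $(-100t,0)$ and the $\L$-path from $(100t,0)$ at time $s$. It contains all edges of $[-70t,70t]$ for $s\le20t$. No particle can enter $\T$, because a particle that jumps inward from a boundary path takes that path with it.

\begin{prop}\label{prop:quiet}
Let $n(s)$ be either the number of particles in $\T_s$ or the number of directed particles in $\T_s$, and put $T=t/\log^2t$. Then $n$ is non-increasing. If $n(t)\ge1$, there is an integer $t'\in[t/2,t-T]$ with $n(t'+T)\ge0.9\,n(t')$. For this $t'$, at least $0.8\,n(t')$ of the counted particles stay alive and in $\T$ throughout $[t',t'+T]$.
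\end{prop}

\begin{proof}
No collision increases either count. Since $n(0)=O(t)$, the count can shrink by the factor $0.9$ in only $O(\log t)$ disjoint windows, while the number of disjoint windows available is of order $\log^2t$. Each unit decrease of $n$ accounts for the death or exit of at most two counted particles.
\end{proof}

We call $[t',t'+T]$ a \textit{quiet window}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N(t)$ be the number of particles in $[-t,t]$ at time $t$. We deduce the theorem from three lemmas. The first is a diffusive bound, valid for both values of $\kappa$.

\begin{lemma}\label{lem:directed}
For $\kappa\in\{3,4\}$, the number of directed particles in $[-t,t]$ at time $t$ is $\prec t^{1/2}$.
\end{lemma}

The second lemma deals with blockades, and the third improves any bound for three colors.

\begin{lemma}\label{lem:four}
For $\kappa=4$, we have $N(t)\prec t^{2/3}$.
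\end{lemma}

\begin{lemma}\label{lem:three}
Let $\kappa=3$ and $\beta\in[1/4,1/2]$. If $N(t)\prec t^\beta$, then $N(t)\prec t^{1/(5-4\beta)}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The sequence given by $\beta_0=1/2$ and $\beta_{k+1}=1/(5-4\beta_k)$ decreases to $1/4$. So the lemmas give $N(t)\prec t^{1-\alpha_\kappa}$ for both values of $\kappa$, which is the last assertion of the theorem. Since $N(t)\le2t+1$, taking expectations and using translation invariance gives the upper bound.

By Proposition \ref{prop:basic}(c), the colors $X_t(0)$ and $X_t(\lceil3t\rceil)$ agree w.o.p.\ with two independent uniform colors. Hence $\lceil 3t\rceil\,\P(X_t(0)\ne X_t(1))\ge2/3-o(1)$, which gives the lower bound.
\end{proof}

We now prove the three lemmas in turn.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:directed}}]
Take a quiet window for the directed particles, and put $n=n(t')$. It suffices to show that $n\prec\sqrt t$. For $\kappa=3$, at least $0.8n$ particles have no collision in the window, so Proposition \ref{prop:basic}(b) gives $n\prec t/\sqrt T\prec\sqrt t$.

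Let $\kappa=4$. At most $0.05n$ blockades are created in $\T$ during the window, and each reflects at most one particle. So at least $0.7n$ directed particles survive the window in $\T$ and are reflected during it only by blockades present at time $t'$. Define the \textit{range} of such a particle to be the convex hull of the positions of these reflections.

We claim that the ranges are disjoint. Let $P$ be to the left of $P'$, and suppose that they hit blockades at $y$ and $y'$ respectively, with $y'<y$. If $P$ hits $y$ first, then $P$ must pass from $y$ to the left of $y'$ while the blockade at $y'$ is still present. This is impossible, and the other case is symmetric.

Fix a small $\eps>0$ and put $\ell=t^{1/2-\eps}$. By the claim, only $O(t/\ell)$ ranges are longer than $\ell$. Any other of our particles has at most $\ell+1$ reflections in the window, and consecutive ones are at most $2\ell$ apart in time. Since $2\ell^2<T/3$, it has no collision in the first third of the window, or none in the last third. Proposition \ref{prop:basic}(b) now gives $n\prec t^{1/2+\eps}$, and $\eps$ is arbitrary.
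\end{proof}

To count blockades, we first show that the weight of Section \ref{sec:four} fluctuates no more than a random walk.

\begin{prop}\label{prop:height}
For $\kappa=4$, we have $\max_J|H_t(J)|\prec\sqrt t$, where $J$ runs over the subintervals of $[-t,t]$ with integer endpoints.
\end{prop}

\begin{proof}
Follow each endpoint of $J$ backward in time. Whenever its current site changes color, move it to the neighbor that supplied the color. This gives intervals $J_s\subset[-3t,3t]$ with $J_t=J$. Suppose that a site $y$ changes color at time $s$. Then $y$ is not an endpoint of $J_{s-}$, so $J_{s-}$ contains both edges at $y$ or neither. An endpoint that moves at time $s$ crosses an edge that has just become vacant. Hence $H_s(J_s)$ changes only by the values of the sources inside $J_{s-}$.

Fix a small $\eps>0$, and let $s$ run over those of $t/2,t/4,\dots$ that are at least $t^\eps$. Cut $\Z$ into blocks of length $s$, and let $S_i$ be the total value of the sources in block $i$ during $(s,2s]$. Each of these sources kills directed particles that were within distance $2s$ of the block at time $s$. By Lemma \ref{lem:directed}, the block therefore has $\prec\sqrt s$ sources in this period. The endpoints of our interval move by at most $2s$ in the period. So $H_{2s}(J_{2s})-H_s(J_s)$ is a sum of $O(t/s)$ consecutive $S_i$, up to an error $\prec\sqrt s$.

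Let $\tilde S_i$ be the same quantity as $S_i$, computed in the local process whose base is block $i$ together with four blocks on each side, and replaced by $0$ if its absolute value exceeds $t^\eps\sqrt s$. Then $\tilde S_i=S_i$ w.o.p. The $\tilde S_i$ are symmetric by the color shift, and they are independent along each residue class of $i$ modulo $10$. By Hoeffding's inequality and a union bound, uniformly in $J$,
\[
|H_{2s}(J_{2s})-H_s(J_s)|\prec t^\eps\sqrt s\,\sqrt{t/s}=t^{1/2+\eps}.
\]
For the smallest $s$, apply the same argument to the weights of the blocks at time $s$. These are symmetric and $O(t^\eps)$, so $|H_s(J_s)|\prec t^{1/2+\eps}$. Summing over the $O(\log t)$ values of $s$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:four}}]
Take a quiet window for all particles, and put $n=n(t')$ and $t''=t'+T$. Fix a small $\eps>0$ and let $\ell=t^{2/3-\eps}$. Let $M$ be the number of directed particles in $\T_\ell$. Let $h$ be the maximum of $|H_\ell(J)|$ over the intervals $J\subset[-101t,101t]$ of length at most $\ell$. Lemma \ref{lem:directed} and Proposition \ref{prop:height}, applied at time $\ell$, give
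\[
M\prec t/\sqrt\ell,\qquad h\prec\sqrt\ell .
\]
Let $\mathcal B$ be the set of blockades in $\T_{t''}$ that are alive throughout $[\ell,t'']$. Any other survivor of the window is directed, or was created from directed particles after time $\ell$. Hence $|\mathcal B|\ge0.8n-M$.

Cut the edges into blocks of length $\ell$. Call two consecutive members of $\mathcal B$ in the same block a \textit{break} if a directed particle lies between them at time $t''$. That particle is confined between them throughout the window, so it is reflected at least $T/(3\ell)$ times in the window. Each reflection reduces the particle count by one, so there are at most $n\ell/T$ breaks. The breaks and the block boundaries divide $\mathcal B$ into at most $Ct/\ell+n\ell/T$ runs.

Let $J$ be the smallest interval containing the edges of a run of $k$ blockades. It contains no directed particle at time $t''$. So all its colors then have the same parity, and $|H_{t''}(J)|\ge2k$. The end edges of $J$ have not changed since time $\ell$. Hence $|H_{t''}(J)|$ is at most $h$ plus twice the number of sources in $J$ during $(\ell,t'']$. There are at most $M$ such sources over all runs. Summing over the runs,
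\[
0.8n-M\ \le\ |\mathcal B|\ \le\ h\Big(\frac{Ct}{\ell}+\frac{n\ell}{T}\Big)+M .
\]
W.o.p.\ $h\ell/T\le t^{-\eps}$. Therefore $n\prec t/\sqrt\ell=t^{2/3+\eps/2}$, and the lemma follows.
\end{proof}

In the rest of the paper $\kappa=3$. We first show that particles that survive for a long time occupy few locations. Fix an integer $w$. An $\R$ particle is in \textit{$w$-lane $j$} if its position at time $w$ lies in $w+[jw,(j+1)w)$. An $\L$ particle is in $w$-lane $j$ if its position at time $w$ lies in $-w+((j-1)w,jw]$.

\begin{prop}\label{prop:lanes}
Fix $\eps>0$ and let $t^{1/2+\eps}\le w\le t/2$. Let $Z$ be the number of $j$ with $|j|\le200t/w$ such that $w$-lane $j$ contains an $\R$ particle alive throughout $[w,t/2]$. Then $Z\prec\sqrt{t/w}$.
\end{prop}

\begin{proof}
For $w\le\tau\le t$, let $E_j(\tau)$ be the event that lane $j$ contains an $\R$ particle alive throughout $[w,\tau]$. Let $F_j(\tau)$ be the same event for $\L$ particles. By translation and reflection, all these events have the same probability $p(\tau)$. The particles in question stay within $w/4$ of a line of slope $\pm1$. So by Proposition \ref{prop:basic}(c), up to negligible probability, $E_j(\tau)$ and $F_j(\tau)$ are events of the local processes of
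\begin{equation}\label{eq:bases}
\Delta[(j-1)w,\,(j+2)w+2\tau]\qquad\text{and}\qquad\Delta[(j-2)w-2\tau,\,(j+1)w],
\end{equation}
respectively. Hence $A_j=F_j(\tau)\cap E_{j+3}(\tau)$ has probability $p(\tau)^2$, up to a negligible error.

Suppose that $A_j$ and $A_{j'}$ both occur, with $8\le j'-j\le\tau/w$. The $\R$ particle in lane $j+3$ is to the left of the $\L$ particle in lane $j'$ at time $w$, and to its right at time $\tau$. This is impossible, since both are alive throughout. So w.o.p.\ at most $8$ of the events $A_j$, $0\le j\le\tau/w$, occur. Taking expectations gives
\begin{equation}\label{eq:persist}
p(\tau)\le3\sqrt{w/\tau}.
\end{equation}

Now let $j_1<\dots<j_k$ be in the stated range, and put $d_i=j_{i+1}-j_i$. For each $i<k$ with $d_i\ge8$, the event $E_{j_i}(t/2)$ implies $E_{j_i}(\tau_i)$, where $\tau_i=\min(d_iw/4,\,t/2)$. The triangles \eqref{eq:bases} of the latter events have disjoint bases. By \eqref{eq:persist}, all $k$ events $E_{j_i}(t/2)$ occur with probability at most $C_k\prod_{i<k}d_i^{-1/2}$. Summing gives $\E\binom Zk\le C_k(t/w)^{(k+1)/2}$ for every $k$. The claim follows from Markov's inequality.
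\end{proof}

It remains to control the particles born at late times. Given a time $t_0$, call the particles alive at $t_0$ \textit{original}. A particle born after $t_0$ is \textit{simple} if both its parents are original, and \textit{compound} otherwise. Compound particles are rare, because they require two events to happen at nearly the same time.

\begin{prop}\label{prop:compound}
Suppose $N(t)\prec t^\beta$ with $\beta\in[1/4,1/2]$, and fix a small $\eps>0$. W.o.p.\ there is an integer $t_0\in[t/4,t/2]$ such that every unrelated family of compound particles born in $[-10t,10t]\times[t_0,3t]$ has at most $t^{\beta-1/4+\eps}$ members.
\end{prop}

\begin{proof}
Put $g=t^{1/2+\eps}$, and let $a$ run over those of $g,2g,4g,\dots$ that are at most $2t$. Let $K(t_0,a)$ be the number of collisions in $\T$ during $[t_0,t_0+5a]$. The number of collisions in $\T$ after time $t/4$ is at most the number of particles in $\T_{t/4}$, which is $\prec t^\beta$. Averaging $\sum_aK(t_0,a)/a$ over the integers $t_0\in[t/4,t/2]$, we find a $t_0$ such that
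\begin{equation}\label{eq:goodtime}
K(t_0,a)\prec t^{\beta}a/t\qquad\text{for all }a.
\end{equation}

Call a flip \textit{critical} if its child becomes the front parent of another flip by time $3t$. Take a member of the family. Passing to an ancestor if necessary, we obtain a compound particle whose parents are not compound. If its front parent is simple, then that parent was born in a critical flip of two original particles. Otherwise the front parent is original and the rear parent is simple. Say both are $\L$ particles, and let the rear one be born at time $S$. As they meet later, the front one is within $g/2$ to the left of this birth. The two $\R$ particles that flip at time $S$ are original, so they are to the right of the front parent throughout $[t_0,S]$. This forces $S\le t_0+g$.

Thus each member descends from a flip of two original particles in $[-15t,15t]$ that is critical or occurs by time $t_0+2g$. Distinct members give distinct flips. At most $K(t_0,g)$ of these flips occur by time $t_0+2g$. We claim that, for each deterministic $t_0$ and $a$, the number of critical flips of two original particles in $[-15t,15t]\times(t_0+2a,t_0+4a]$ is
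\begin{equation}\label{eq:critical}
\prec\ 1+K(t_0,a)\sqrt{g/a}.
\end{equation}
By a union bound this also holds for our random $t_0$. Summing over $a$ and using \eqref{eq:goodtime}, the size of the family is then $\prec t^\beta\sqrt{g/t}=t^{\beta-1/4+\eps/2}$, as required.

By symmetry it suffices to prove \eqref{eq:critical} for flips of $\R$ particles. Let $\tau=t_0+a$. Let $P_1,P_2,\dots$ be the original $\R$ particles in $[-20t,20t]$ at time $\tau$, numbered from right to left, and let $\gamma_i$ be the $\R$-path of $P_i$ from time $\tau$. From time $\tau$, run the system that consists only of the particles to the right of $P_i$. Let $S_i$ be the first time at which a particle of this system lies on $\gamma_i$. Before time $S_i$, this system coincides with the part of the true system strictly to the right of $\gamma_i$. In particular $P_i$ dies no later than $S_i$, so
\begin{equation}\label{eq:deaths}
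\#\{i:S_i\le t_0+5a\}\le2K(t_0,a).
\end{equation}

Suppose that $P_i$ is the front parent in one of the flips being counted, at time $S$. Then $S\le S_i<S+g$. Indeed, if $S_i\ge S+g$, no particle reaches the child from the right before time $S+g$. At that time all particles to its right are at distance at least $g$, and their descendants cannot catch it by time $3t$. So the flip would not be critical.

Let $\lambda=t^\theta$ with $\theta>0$ arbitrary, and let $M=\lceil\lambda^2\rceil$. At time $\tau$ the rear parent is within $\lambda\sqrt a$ of $P_i$. All the $P_j$ have age at least $a$ at that time. So by Proposition \ref{prop:basic}(b), w.o.p.\ the rear parent is one of $P_{i+1},\dots,P_{i+M}$. Therefore $\xi_i=1$, where $\xi_i$ is the indicator of the event that $S_i\in(t_0+2a,t_0+5a]$ and
\[
0<\gamma_i(S_i-g)-\gamma_j(S_i-g)\le\lambda\sqrt g\quad\text{for some } j\in\{i+1,\dots,i+M\}.
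\]

Let $\mathcal G_i$ be generated by the history up to time $\tau$, all of $U^-$, the path $\gamma_i$, and the rings of $U^+$ on or to the right of $\gamma_i$. These $\sigma$-fields increase with $i$. The time $S_i$ is $\mathcal G_i$-measurable, and $\xi_i$ is $\mathcal G_{i+M}$-measurable. Given $\mathcal G_i$, the rings of $U^+$ strictly to the left of $\gamma_i$ are still Poisson, and paths from the left use only these rings until they meet $\gamma_i$. Completing them with independent rings elsewhere, Proposition \ref{prop:basic}(b) with $k=1$ gives
\[
\P(\xi_i=1\mid\mathcal G_i)\le\pi_i:=C\lambda\sqrt{g/a}\;\mathbf 1\{S_i\le t_0+5a\}.
\]
Here we used that $S_i-g-\tau\ge a/2$ on the event in question if $a\ge2g$; for $a=g$ the bound is trivial. It follows that $\exp\sum_i(\xi_i-2\pi_i)$ has mean at most $1$ when the sum is taken over one residue class modulo $M$. So w.o.p.\ $\sum_i\xi_i\le M\lambda+2\sum_i\pi_i$, with the sums now over all $i$. Since $\theta$ is arbitrary, this and \eqref{eq:deaths} give \eqref{eq:critical}.
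\end{proof}

A simple $\L$ particle can be long-lived only if the $\R$ particles behind its parents are all gone when it passes. Many such births in a small region would mean that a large group of $\R$ particles dies out almost at once. The next two propositions rule this out.

\begin{prop}\label{prop:hazard}
Fix $n\ge2$ and $\theta>0$. Let $\zeta$ be the first meeting time among $n$ $\R$-paths started at time $0$ from distinct edges. There is a constant $C=C(n,\theta)$, not depending on the edges, such that for $1\le B\le A/4$,
\[
\P(A-B\le\zeta\le A)\le CA^{\theta}\sqrt{B/A}\ \P(\zeta>A).
\]
\end{prop}

\begin{proof}
We may take the paths to be independent Poisson walks. Suppose that all gaps are at least $d\ge1$. With probability at least $c(n)>0$, the walks do not meet within time $d^2$, and all gaps are then at least $2d$. For bounded $d$ this is clear. For large $d$ it follows from the invariance principle, by keeping the displacement of the $i$th walk from the left within $d/4$ of $s+2is/d$ for all $s\le d^2$. Iterating, there is $\nu=\nu(n)$ such that
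\begin{equation}\label{eq:avoid}
\P(\zeta>A)\ge c\min(1,d/\sqrt A)^{\nu}\qquad\text{if all initial gaps are at least }d.
\end{equation}

Put $\phi(s)=\P(\zeta>s)$, so that $\phi(A)\ge cA^{-\nu}$. Fix an integer $M\ge\nu(\nu+1)/\theta$, and let $h=A/(2M)$ and $\rho=(cA^{-\nu})^{1/M}$. There is $s\in\{0,h,\dots,(M-1)h\}$ with $\phi(s+h)\ge\rho\,\phi(s)$. Two walks at distance $d$ avoid each other for time $h$ with probability at most $Cd/\sqrt h$. So, given $\zeta>s$, with probability at least $\rho/2$ all gaps at time $s$ are at least $c\rho\sqrt h$. By \eqref{eq:avoid},
\[
\phi(A)\ge c\rho^{\nu+1}\phi(s)\ge cA^{-\theta}\phi(s).
\]

On the other hand, condition on any positions at time $s$. The difference of two given walks at time $A-B$ takes each value with probability at most $C/\sqrt A$. During $[A-B,A]$ its increments visit at most $C\sqrt B$ values on average. Hence $\P(A-B\le\zeta\le A)\le C\sqrt{B/A}\,\phi(s)$, and the result follows.
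\end{proof}

In the next two propositions we fix $\eps\in(0,1/20)$ and put
\[
a=t^{1-4\eps},\qquad\eta=t^{1-5\eps},\qquad b=t^{1/2-\eps}.
\]
Thus $\sqrt a\ll b\ll\sqrt t\ll\eta\ll a\ll t$, and each ratio is a power of $t$.

\begin{prop}\label{prop:extinction}
Fix an integer $m$. Start the particle system from a deterministic configuration contained in $[0,4\eta]$. Divide its $\R$ particles into groups by cutting wherever two consecutive ones are more than $b$ apart, and suppose that each group has at most $m$ members. Let $a^*=a+4\eta$, and let $\mathcal E$ be the event that
\begin{itemize}
\item[(i)] no two $\L$ particles collide by time $a^*$,
\item[(ii)] no $\R$ particle is alive at time $a^*$, and
\item[(iii)] at least $t^\eps$ flips occur during $[a,a^*]$.
\end{itemize}
Then $\P(\mathcal E)$ is negligible, uniformly in the configuration.
\end{prop}

\begin{proof}
We change the dynamics so that $\L$ particles ignore each other. An $\R$ that shares an edge with several $\L$ particles annihilates with one of them, chosen by a fixed rule. By (i), this changes nothing on $\mathcal E$. We condition on $U^-$ throughout.

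The \textit{corridor} of a group is the set of $(x,s)$ such that $x-s$ is within $b/3$ of the convex hull of the group's initial positions. The corridors are disjoint, and they lie in the strip $-\eta\le x-s\le5\eta$. W.o.p.\ the $\R$-paths of each group stay in its corridor until time $a^*$. So, at negligible cost, we may drive the groups by independent copies of $U^+$.

Along an $\L$-path, $x-s$ decreases. So a group has no influence on the groups to its right, and we can reveal the groups from right to left. The \textit{input} of a group is the set of $\L$ particles, initial or born in previous groups, that the previous groups do not remove by time $a^*$. Given the past of this exploration, the input is a fixed collection of $\L$-paths with their starting points, and we run the $\R$ particles of the group against it. If an $\R$-path of the group leaves the corridor, we stop the exploration.

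Let $\Lambda$ be the $\L$-path started from position $a-3\eta/2$ at time $a-7\eta$. Call a point of the strip \textit{late} if its time is at least $a-7\eta$ and it lies strictly to the right of $\Lambda$. All points of the strip with time at least $a$ are late. An $\L$ particle is \textit{late} if it is born at a late point, and \textit{early} otherwise. An early particle is never strictly to the right of $\Lambda$. A group whose paths stay in its corridor is called
\begin{itemize}
\item \textit{active} if it has a flip at a late point by time $a^*$;
\item \textit{absorbing} if it is not active, and one of its $\R$ particles either survives to time $a^*$ or annihilates with a late particle.
\end{itemize}
We claim that, given the past of the exploration,
\begin{equation}\label{eq:drift}
\P(\text{active})\le2^{-m-2}\,\P(\text{absorbing})+\text{negligible}.
\end{equation}

For $1\le j\le m+2$, let $A_j=a\,t^{-j\eps/(m+3)}$ and $\tau_j=a^*-A_j$. Then $\tau_{j+1}-\tau_j\gg\eta$ and $\tau_{m+2}<a-7\eta$. Let $Q_j$ be the event that no $\R$ of the group dies during $(\tau_j,\tau_{j+1}]$. At least one of $Q_1,\dots,Q_{m+1}$ occurs. Let $\zeta_j$ be the first meeting time among the $\R$-paths of the members alive at time $\tau_j$. Let $D_j$ be the event that, at time $\tau_j$,
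\begin{itemize}
\item no $\L$ from the input or from the group is to the right of a living member, and
\item there are more living members than early input particles born after $\tau_j$.
\end{itemize}
Given the input, $D_j$ is determined at time $\tau_j$.

Suppose that the group is active and $Q_j$ occurs. Then $\tau_{j+1}\le\zeta_j\le a^*$. We check that $D_j$ occurs. Every $\L$ leaves the strip within time $7\eta$. So an $\L$ to the right of a living member at time $\tau_j$ would contradict $Q_j$. Next, let $P$ be the front parent in a late flip of the group, at time $S$. From time $S$ on, all corridors to the right are late. So an early input particle born after $\tau_j$ is born before $S$, to the right of $P$. If it were alive at time $S$, it would be to the left of $P$. Hence it annihilates with a member other than $P$, and the second condition follows.

Conversely, suppose that $D_j$ occurs, that $\zeta_j>a^*$, and that the paths stay in the corridor. Then the group has no flip after $\tau_j$, and its remaining members can be killed only by input particles born after $\tau_j$. There are too few early ones to kill them all, so the group is absorbing.

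Apply Proposition \ref{prop:hazard} at time $\tau_j$, with $A=A_j$, $B=A_{j+1}$ and $\theta$ small. It gives
\[
\P(\text{active},\,Q_j)\le\P(D_j,\ \tau_{j+1}\le\zeta_j\le a^*)\le o(1)\,\P(D_j,\ \zeta_j>a^*).
\]
The last probability is at most $\P(\text{absorbing})$ plus a negligible term. Summing over $j$ proves \eqref{eq:drift}.

Let $V$ and $W$ be the numbers of active and absorbing groups, and put $Y=2^{(m+1)V-W}$. By \eqref{eq:drift}, each group multiplies $Y$ by a factor whose conditional mean is at most $1$ plus a negligible term. There are at most $t$ groups, so $\E Y\le2$. Suppose that $\mathcal E$ occurs and the exploration is not stopped. By (ii), each absorbing group removes a late particle, so $W\le mV$. By (iii), $mV\ge t^\eps$. Hence $Y\ge2^{t^\eps/m}$, and Markov's inequality completes the proof.
\end{proof}

We can now bound the number of long-lived particles born at a given scale.

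\begin{prop}\label{prop:births}
Suppose $N(t)\prec t^\beta$ with $\beta\in[1/4,1/2]$. Let $F(t)$ be the largest size of an unrelated family of particles that are born in $[-t,t]\times[t,2t]$ and each live for time at least $t/\log^3t$. Then $F(t)\prec t^{\beta-1/4}$.
\end{prop}

\begin{proof}
Take $t_0$ from Proposition \ref{prop:compound}, which bounds the number of compound members. By symmetry it remains to count the simple members of type $\L$. Cover $[-t,t]\times[t,2t]$ by $O(t^{10\eps})$ boxes $[x_0,x_0+\eta]\times[s_0,s_0+\eta]$ with $s_0\in[t,2t]$. Since $\eps$ is arbitrary, it suffices to show that w.o.p.\ at most $t^{\beta-1/4+3\eps}$ of these members are born in each box.

Suppose that $k>t^{\beta-1/4+3\eps}$ of them are born in one box. For each, follow its front parent from time $t_0$ until the flip, and then the particle itself until time $s_1=s_0+4\eta$. This gives disjoint trajectories $\Gamma_1<\dots<\Gamma_k$, which no particle crosses. During $[t_0,s_0]$ they lie in the strip $|x-s-(x_0-s_0)|\le3\eta/2$.

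An original $\L$ between $\Gamma_1$ and $\Gamma_k$ must die by time $t_0+4\eta$, or it would hit $\Gamma_1$. So every $\R$ born between $\Gamma_1$ and $\Gamma_k$ during $[3t/4,s_1]$ is compound. Such particles born in different gaps $(\Gamma_i,\Gamma_{i+1})$ are unrelated. By Proposition \ref{prop:compound}, at most $t^{\beta-1/4+\eps}$ gaps contain such a birth. Hence there are $i<j$ with $j-i\ge t^\eps$ such that no $\R$ is born between $\Gamma_i$ and $\Gamma_j$ during $[3t/4,s_1]$.

Consider the particles in the interval $J=(\Gamma_i(s_0-a),\Gamma_j(s_0-a)]$ at time $s_0-a$. They include both parents of each of the flips on $\Gamma_{i+1},\dots,\Gamma_j$, since $\Gamma_i$ cannot separate two particles that meet. Until time $s_1$, they and their descendants collide with no other particles. So they evolve as they would if all other particles were deleted at time $s_0-a$.

After a shift in space and time, this evolution belongs to the event $\mathcal E$ of Proposition \ref{prop:extinction}. Conditions (i) and (iii) hold by the choice of $i$ and $j$. For (ii), an $\R$ from $J$ that is alive at time $s_1$ would be at position at least $x_0+2\eta$. This is to the right of $\Gamma_j(s_1)$, which is impossible.

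Every $\R$ in $J$ has age at least $t/5$ at time $s_0-a$. If one of their groups has more than $m$ members, then $m$ particles of this age lie in an interval of length $mb$. By Proposition \ref{prop:basic}(b), the probability that this happens for some box and some interval in $[-10t,10t]$ is $O(t^{2-m\eps})$. Otherwise the contents of $J$ satisfy the hypothesis of Proposition \ref{prop:extinction}. Condition on the configuration at time $s_0-a$, and apply that proposition to each of the polynomially many intervals whose contents satisfy its hypothesis. We conclude that some box has too many births with probability $O(t^{2-m\eps})$. Since $m$ is arbitrary, this is negligible.
\end{proof}

Finally, we combine Propositions \ref{prop:lanes} and \ref{prop:births}.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:three}}]
Take a quiet window $[t',t'+T]$. By Proposition \ref{prop:quiet}, it suffices to count the particles that stay alive and in $\T$ throughout the window. We count those of type $\R$ and call them survivors; the count for type $\L$ is symmetric. The survivors are unrelated, and each lives for time at least $T$. We sort them by time of birth.

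Fix a small $\eps>0$ and put $w_0=\lceil t^{1/2+\eps}\rceil$. Let $w_0\le w\le t/2$. The survivors born by time $w$ are alive throughout $[w,t/2]$, so by Proposition \ref{prop:lanes} they occupy $\prec\sqrt{t/w}$ of the $w$-lanes. At time $t'+T$, those in one lane lie in an interval of length $2w$ and have age at least $T$. By Proposition \ref{prop:basic}(b), each lane therefore contains $\prec w/\sqrt t$ of them. Taking $w=w_0$, the number of survivors born by time $w_0$, including initial particles, is $\prec\sqrt{w_0}\prec t^{1/4+\eps/2}$.

Next consider the survivors born during $(s,2s]$, where $s=2^iw_0\le t$. If $2s>t/2$, then Proposition \ref{prop:births} with parameter $s$, applied to $O(1)$ translates, shows that their number is $\prec t^{\beta-1/4}\le t^{1/4}$. If $2s\le t/2$, take $w=2s$. The birthplaces of those in one lane are covered by $O(1)$ translates of $[-s,s]$. So by Proposition \ref{prop:births}, each lane contains $\prec s^{\beta-1/4}$ of them. Their total number is thus
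\[
\prec\ \sqrt{t/s}\,\min\big(s/\sqrt t,\ s^{\beta-1/4}\big)=\min\big(s^{1/2},\ t^{1/2}s^{\beta-3/4}\big)\le t^{1/(5-4\beta)}.
\]
For the last step, note that the first term increases in $s$, the second decreases, and they are equal at $s=t^{2/(5-4\beta)}$. There are $O(\log t)$ values of $s$, we have $1/(5-4\beta)\ge1/4$, and $\eps$ is arbitrary. Hence $N(t)\prec t^{1/(5-4\beta)}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Arratia} R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$, \emph{Ann. Probab.} 9 (1981), 909--936.

\bibitem{BRK} E. Ben-Naim, S. Redner and P. L. Krapivsky, Two-scale annihilation, arXiv:cond-mat/9604106 (1996).

\bibitem{BK} J. van den Berg and H. Kesten, Asymptotic density in a coalescing random walk model, \emph{Ann. Probab.} 28 (2000), 303--352.

\bibitem{BG80} M. Bramson and D. Griffeath, Asymptotics for interacting particle systems on $\Z^d$, \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

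\bibitem{BG89} M. Bramson and D. Griffeath, Flux and fixation in cyclic particle systems, \emph{Ann. Probab.} 17 (1989), 26--45.

\bibitem{DDG} A. Dembo, J. Ding and F. Gao, Persistence of iterated partial sums, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 873--884.

\bibitem{EF} Y. Elskens and H. L. Frisch, Annihilation kinetics in the one-dimensional ideal gas, \emph{Phys. Rev. A} 31 (1985), 3812--3816.

\bibitem{Fisch} R. Fisch, Clustering in the one-dimensional three-color cyclic cellular automaton, \emph{Ann. Probab.} 20 (1992), 1528--1548.

\bibitem{FL} E. Foxall and H. Lyu, Clustering in the three and four color cyclic particle systems in one dimension, \emph{J. Stat. Phys.} 171 (2018), 470--483; arXiv:1711.04741.

\bibitem{FKB1} L. Frachebourg, P. L. Krapivsky and E. Ben-Naim, Segregation in a one-dimensional model of interacting species, \emph{Phys. Rev. Lett.} 77 (1996), 2125--2128.

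\bibitem{FKB2} L. Frachebourg, P. L. Krapivsky and E. Ben-Naim, Spatial organization in cyclic Lotka--Volterra systems, \emph{Phys. Rev. E} 54 (1996), 6186--6200.

\bibitem{LS} H. Lyu and D. Sivakoff, Persistence of sums of correlated increments and clustering in cellular automata, \emph{Stochastic Process. Appl.} 129 (2019), 1132--1152.

\end{thebibliography}

\end{document}
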